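\documentclass[12pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\lb}[2]{\{#1,#2\}_{\log}}

\begin{document}

\title[Cluster equivalence of Coxeter-Toda systems]{A short proof of the cluster equivalence of Coxeter-Toda systems on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Gekhtman, Shapiro and Vainshtein in type $A$, Lin showed that any two Coxeter-Toda systems on a simple complex Lie group are related by a birational Poisson map that is induced by cluster mutations and matches the flows generated by all characters. We give a short proof that is uniform in the Dynkin type. We parameterize all the phase spaces by one Poisson torus, whose points are the geometric progressions in the Cartan subgroup. On this torus, an elementary B\"{a}cklund-Darboux transformation and the corresponding mutation are the same shear. No networks, amalgamation or mixed reduced words are needed.
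\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Each pair $(u,v)$ of Coxeter elements in the Weyl group of a simple complex Lie group $G$ determines an integrable system, the Coxeter-Toda system on the quotient $G^{u,v}/H$ of a double Bruhat cell. The main theorem of Lin \cite[Theorems 4.3 and 4.4]{Lin24} says that all of these are one cluster integrable system. More precisely, any two of the phase spaces are related by a generalized B\"{a}cklund-Darboux transformation. Every such transformation is birational and Poisson, is induced by a sequence of cluster mutations, and preserves the character of each representation of $G$ together with its Hamiltonian flow. The goal of this paper is to give a short proof of this theorem (Theorem \ref{main} below), including the construction of the cluster structures that it refers to.

Coxeter-Toda systems were introduced by Hoffmann, Kellendonk, Kutz and Reshetikhin \cite{HKKR00}. Their equivalence for the general linear group is due to Gekhtman, Shapiro and Vainshtein \cite{GSV11}, whose proof uses networks in an annulus and recovers a matrix from its Weyl function by means of Hankel determinants. For adjoint groups, Fock and Goncharov \cite{FG06} attached a Poisson cluster chart to each double reduced word. Fock and Marshakov \cite{FM14} and Williams \cite{Wil15} passed to the conjugation quotient by gluing the two ends of the word. This gives a quick route to equivalences between Coxeter-Toda systems, but it takes the general theory of \cite{FG06} as its input, and it concerns $\mathcal{X}$-coordinates on the adjoint group.

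Lin \cite{Lin24} followed this route and lifted it to cluster variables and to $G$ itself. His proof constructs a seed for every shuffle of reduced words for $u$ and $v$, and tracks the seed and its chart under swaps and rotations of letters. The Poisson property of the charts comes from a case analysis and an induction along sequences of mutations.

We replace these steps by one choice of coordinates. The pair $(u,v)$ determines integers $m_1,\ldots,m_r$ up to a common shift. To a geometric progression $\gamma_n=xt^n$ in the Cartan subgroup $H$ we assign the point of $G^{u,v}/H$ with factorization parameters $t$ and $c_i=\gamma_{m_i+1}^{-\alpha_i}$. The cluster variables turn out to be $\gamma_{m_i}^{\omega_i}$ and $\gamma_{m_i+1}^{\omega_i}$, and the Poisson bracket becomes
\begin{equation*}
\{\log\gamma_n^{\lambda},\log\gamma_{n'}^{\nu}\}=(n-n')(\lambda,\nu),
\end{equation*}
which does not depend on $(u,v)$. An elementary transformation fixes one term of the progression and moves its ratio along a simple coroot. This single formula shows that the transformation is a mutation and that it is Poisson. Apart from basic Lie theory and the definition of the standard Poisson-Lie structure, we quote only the factorization theorem of Fomin and Zelevinsky \cite{FZ99}.

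The seeds, charts and transformations below are those of \cite{Lin24}. So is the last step of the proof, which deduces the preservation of characters and flows from the fact that the transformations are Poisson maps given by conjugation. The brackets of factorization parameters are known \cite{HKKR00,KZ02}, and we rederive the case we need. Our coordinates also have precedents. In type $A$, Di Francesco and Kedem \cite{DFK10} indexed the seeds of the $Q$-system by Motzkin paths, commutation relations linear in $n-n'$ occur in the quantum $Q$-system \cite{DF11}, and Schrader and Shapiro \cite{SS18} use canonical coordinates for the seed with $u=v$. Gonin and Tsymbaliuk \cite{GT18} realize the quantum Toda systems of all pairs of orientations in one algebra of difference operators. Height functions are standard in the theory of Dynkin quivers (see for instance \cite{HL15}), and our formula for the exchange matrix is modeled on the pairing of monopole and dyon charges \cite{ACC11}. The description of a mutation as a shear followed by a monomial change of coordinates is due to Fock and Goncharov \cite{FG09}; see also \cite{GNR16}. Our contribution is to base the proof of Lin's theorem on these coordinates, for all types and all pairs at once.

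\subsection{Outline of the paper}

Section \ref{Section2} fixes the definitions. In Section \ref{Section3}, we compute the Poisson bracket on $G^{u,v}/H$ and obtain the cluster charts from the torus of progressions. In Section \ref{Section4}, we identify the elementary transformations with shears and prove the theorem. We then recover the description of the factorization mapping given in \cite[Theorem 4.5]{Lin24}. The combinatorial formulas for the Hamiltonians in \cite[Section 5]{Lin24} play no part in the theorem, and we do not treat them.

\section{Preliminaries}\label{Section2}

We write $[1,r]=\{1,\ldots,r\}$ and $[n]_+=\max(n,0)$. For a statement $P$, we let $[P]$ be $1$ if $P$ holds and $0$ otherwise. For any Poisson bracket we put $\lb{f}{g}=\{f,g\}/(fg)$. This expression turns products in either argument into sums.

\subsection{Lie theoretic notation}

Let $G$ be a simple complex Lie group of rank $r$, with opposite Borel subgroups $B_{\pm}$ and Cartan subgroup $H=B_+\cap B_-$. We take $G$ to be simply connected; the other forms are covered by the remark after Theorem \ref{main}. Let $\alpha_i$, $\alpha_i^{\vee}$ and $\omega_i$ be the simple roots, simple coroots and fundamental weights. The Cartan matrix is $C_{i,j}=\langle\alpha_j,\alpha_i^{\vee}\rangle$, so that $\alpha_j=\sum_iC_{i,j}\omega_i$. Let $d_i$ be its coprime positive symmetrizers, and normalize the invariant form by $(\lambda,\alpha_i)=d_i\langle\lambda,\alpha_i^{\vee}\rangle$. Thus $(\alpha_i,\alpha_j)=d_iC_{i,j}$ and $(\omega_i,\alpha_j)=d_i\delta_{i,j}$. We write $i\sim j$ if $C_{i,j}<0$, and $h^{\lambda}$ for the value of a weight $\lambda$ at $h\in H$.

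Under the root homomorphism $\phi_i:SL_2\to G$, let $E_i(a)$, $F_i(b)$ and $s^{\alpha_i^{\vee}}$ be the images of $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}s&0\\0&1/s\end{smallmatrix}\right)$. Then $E_i(a)$ commutes with $F_j(b)$ for $i\neq j$, and
\begin{gather}
hE_i(a)=E_i(h^{\alpha_i}a)h,\qquad hF_i(b)=F_i(h^{-\alpha_i}b)h\qquad(h\in H),\label{torus}\\
E_i(a)F_i(b)=F_i(b/z)\,z^{\alpha_i^{\vee}}E_i(a/z)\qquad(z=1+ab\neq0).\label{sl2}
\end{gather}
Transposition is the anti-automorphism of $G$ that fixes $H$ pointwise and exchanges $E_i(a)$ with $F_i(a)$.

\subsection{Coxeter double Bruhat cells}

A Coxeter element $u$ is a product of the simple reflections $s_1,\ldots,s_r$ in some order. We write $i<_uj$ if $i\sim j$ and $s_i$ precedes $s_j$ in $u$. Drawing an arrow $i\to j$ in this case identifies Coxeter elements with orientations of the Dynkin diagram. The sources are the possible first letters of a reduced word for $u$, and the sinks are the possible last letters.

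Let $u=s_{i_1}\cdots s_{i_r}$ and $v=s_{j_1}\cdots s_{j_r}$ be Coxeter elements, and let $G^{u,v}=B_+uB_+\cap B_-vB_-$. By \cite[Theorem 1.2]{FZ99} and \eqref{torus}, the product
\begin{equation}\label{product}
g=F_{i_1}(b_{i_1})\cdots F_{i_r}(b_{i_r})\;t\;E_{j_1}(a_{j_1})\cdots E_{j_r}(a_{j_r})
\end{equation}
defines an isomorphism from $(\mathbb{C}^{\times})^r\times H\times(\mathbb{C}^{\times})^r$ onto a dense open subset of $G^{u,v}$. Other reduced words give the same map, since they only reorder commuting factors. Conjugation by $h\in H$ fixes $t$ and replaces $(a_i,b_i)$ by $(h^{\alpha_i}a_i,h^{-\alpha_i}b_i)$. Hence
\begin{equation*}
t\in H\quad\text{and}\quad c_i=a_ib_i\in\mathbb{C}^{\times}\quad(i\in[1,r])
\end{equation*}
classify the orbits in this open set. They are birational coordinates on the conjugation quotient $G^{u,v}/H$.

\subsection{Coxeter-Toda Hamiltonians}

The standard Poisson-Lie structure on $G$ \cite{HKKR00,KZ02} is the Poisson bivector $\pi$ characterized by two properties. It is multiplicative, meaning that $\pi(gg')=g\,\pi(g')+\pi(g)\,g'$. Moreover, each $\phi_i$ is Poisson when the matrix entries on $SL_2$ have the brackets
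\begin{equation}\label{sklyanin}
\lb{y}{y_{11}}=\lb{y_{22}}{y}=\tfrac{d_i}{2}\ \ (y=y_{12},y_{21}),\quad
\{y_{12},y_{21}\}=0,\quad\{y_{22},y_{11}\}=d_iy_{12}y_{21}.
\end{equation}
This is the normalization of \cite{Lin24}. The bivector $\pi$ induces a bracket on $G^{u,v}/H$, which we compute in Lemma \ref{bracket}. For a finite-dimensional representation $V$ of $G$, the character $g\mapsto\tr_V(g)$ descends to a function $H_V^{u,v}$ on $G^{u,v}/H$, called a Coxeter-Toda Hamiltonian.

\subsection{Seeds and mutations}

A seed $\Sigma$ consists of a finite index set, an integer matrix $B$ and positive integers $d_i$ with $d_iB_{i,j}=-d_jB_{j,i}$. Our seeds have no frozen indices. The torus $\mathcal{A}_{\Sigma}$ has coordinates $A_i$, the cluster variables, and we put $X_j=\prod_iA_i^{B_{i,j}}$. A Poisson bracket on $\mathcal{A}_{\Sigma}$ is \emph{compatible} if all $\lb{A_i}{A_j}$ are constant and
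\begin{equation}\label{compatible}
\lb{A_i}{X_j}=-d_i\delta_{i,j}.
\end{equation}
If a compatible bracket exists, then $B$ is invertible and the bracket is unique.

The mutation at $k$ negates the $k$-th row and column of $B$, and adds $\sgn(B_{i,k})[B_{i,k}B_{k,j}]_+$ to every other entry $B_{i,j}$. It keeps $A_i$ for $i\neq k$, and replaces $A_k$ by
\begin{equation}\label{exchange}
A_k^{-1}\Big(\prod_iA_i^{[B_{i,k}]_+}+\prod_iA_i^{[-B_{i,k}]_+}\Big)=A_k^{-1}(1+X_k^{-1})\prod_iA_i^{[B_{i,k}]_+}.
\end{equation}

\section{Cluster structures from geometric progressions}\label{Section3}

\subsection{Height functions and Poisson brackets}

In this subsection, we encode $(u,v)$ by integers and use them to write down the bracket on $G^{u,v}/H$.

A \emph{height function} is a map $p:[1,r]\to\frac12\mathbb{Z}$ with $p_1\in\mathbb{Z}$ and $|p_i-p_j|=\frac12$ for $i\sim j$. It determines a Coxeter element $u$, by the rule that $i<_uj$ when $i\sim j$ and $p_i<p_j$. Since the Dynkin diagram is a tree, every Coxeter element has a height function, which is unique up to adding an integer. The difference of any two height functions takes integer values.

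Choose height functions $p$ for $u$ and $q$ for $v$, and put $m=p-q\in\mathbb{Z}^r$. Then
\begin{equation}\label{slope}
m_j-m_k=[k<_uj]+[j<_vk]-1\qquad(j\sim k).
\end{equation}

We will use the following \emph{insertion rule} twice. Insert a factor $s^{\alpha_k^{\vee}}$ into \eqref{product}, and move it to the middle using \eqref{torus}. Then $t$ becomes $ts^{\alpha_k^{\vee}}$, and
\begin{equation}\label{insertion}
c_j\text{ becomes }
\begin{cases}
c_j\,s^{-C_{k,j}[j<_vk]} & \text{if the factor was inserted just before }E_k,\\
c_j\,s^{-C_{k,j}[k<_uj]} & \text{if the factor was inserted just after }F_k.
\end{cases}
\end{equation}

\begin{lemma}\label{bracket}
For all weights $\lambda,\nu$ and all $i,j\in[1,r]$, the bracket on $G^{u,v}/H$ satisfies
\begin{equation*}
\lb{t^{\lambda}}{t^{\nu}}=0,\qquad\lb{c_i}{t^{\lambda}}=(\alpha_i,\lambda),\qquad\lb{c_i}{c_j}=(m_i-m_j)(\alpha_i,\alpha_j).
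\end{equation*}
\end{lemma}

\begin{proof}
The brackets \eqref{sklyanin} vanish on diagonal matrices, so $\pi$ vanishes on $H$ by multiplicativity. They also restrict to the two triangular subgroups of $SL_2$. In the coordinates $s^{\alpha_k^{\vee}}E_k(a)$ and $F_k(b)s^{\alpha_k^{\vee}}$, the restrictions read $\lb{a}{s}=d_k/2$ and $\lb{b}{s}=d_k/2$. Multiplicativity writes $\pi(g)$ as a sum of one term for each factor of \eqref{product}, and so
\begin{equation*}
\pi(g)=\sum_k\frac{d_k}{2}\Big(a_k\frac{\partial}{\partial a_k}\wedge\xi_k^++b_k\frac{\partial}{\partial b_k}\wedge\xi_k^-\Big),
\end{equation*}
where $\xi_k^{+}$ and $\xi_k^-$ are the derivatives at $s=1$ of the two insertions in \eqref{insertion}. On functions of $(t,c)$, both $a_k\partial/\partial a_k$ and $b_k\partial/\partial b_k$ act as $\theta_k=c_k\partial/\partial c_k$. By \eqref{slope} and \eqref{insertion},
\begin{equation*}
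\xi_k^++\xi_k^-=2\eta_k-\sum_{j\sim k}C_{k,j}(1+m_j-m_k)\theta_j,
\end{equation*}
where $\eta_kt^{\lambda}=\langle\lambda,\alpha_k^{\vee}\rangle t^{\lambda}$ and $\eta_kc_j=0$. Since $d_kC_{k,j}=(\alpha_k,\alpha_j)$ is symmetric, the summand $1$ drops out of the sum of wedge products. What remains is
\begin{equation*}
\sum_kd_k\,\theta_k\wedge\eta_k+\sum_{k<j}(m_k-m_j)(\alpha_k,\alpha_j)\,\theta_k\wedge\theta_j.\qedhere
\end{equation*}
\end{proof}

\subsection{The torus of progressions}

In this subsection, we define the cluster chart of $(u,v)$ and identify its domain with a Poisson torus that does not depend on $(u,v)$.

The seed $\Sigma_{u,v}$ has index set $\{\pm1,\ldots,\pm r\}$, symmetrizers $d_{-i}=d_i$, and exchange matrix
\begin{equation}\label{matrix}
B_{i,j}=C_{|i|,|j|}\det(w_j,w_i),\quad\text{where }w_k=(1,m_k+1),\ w_{-k}=-(1,m_k)\text{ for }k\in[1,r].
\end{equation}
Written out for $i,j\in[1,r]$, this is
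\begin{equation}\label{entries}
\begin{gathered}
B_{i,j}=B_{-i,-j}=C_{i,j}(m_i-m_j),\\
B_{-i,j}=C_{i,j}(1-m_i+m_j),\qquad B_{i,-j}=-C_{i,j}(1+m_i-m_j).
\end{gathered}
\end{equation}
The chart $\Phi_{u,v}:\mathcal{A}_{\Sigma_{u,v}}\to G^{u,v}/H$ is defined by
\begin{equation}\label{chart}
t^{\omega_i}=A_{-i}/A_i,\qquad c_i=X_i^{-1}\qquad(i\in[1,r]).
\end{equation}
Substituting \eqref{slope} shows that the seed and the chart depend only on $(u,v)$, and that they are the ones in \cite[(3.8)--(3.10) and (4.1)--(4.3)]{Lin24}.

Let $\mathcal{P}=H\times H$. We regard $(x,t)\in\mathcal{P}$ as the progression $\gamma_n=xt^n$, $n\in\mathbb{Z}$, with ratio $t$. We give $\mathcal{P}$ the bracket $\lb{t^{\lambda}}{x^{\nu}}=(\lambda,\nu)$, $\{x^{\lambda},x^{\nu}\}=\{t^{\lambda},t^{\nu}\}=0$. Then
\begin{equation}\label{free}
\lb{t^{\lambda}}{\gamma_n^{\nu}}=(\lambda,\nu),\qquad\lb{\gamma_n^{\lambda}}{\gamma_{n'}^{\nu}}=(n-n')(\lambda,\nu).
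\end{equation}

\begin{proposition}\label{model}
The functions
\begin{equation}\label{cluster}
A_i=\gamma_{m_i}^{\omega_i},\qquad A_{-i}=\gamma_{m_i+1}^{\omega_i}\qquad(i\in[1,r])
\end{equation}
identify $\mathcal{P}$ with $\mathcal{A}_{\Sigma_{u,v}}$, and the bracket on $\mathcal{P}$ is the compatible one. The chart $\Phi_{u,v}$ sends a progression $\gamma$ with ratio $t$ to the point with coordinates
\begin{equation}\label{chart2}
t\quad\text{and}\quad c_i=\gamma_{m_i+1}^{-\alpha_i}.
\end{equation}
It is dominant and Poisson.
\end{proposition}

\begin{proof}
The $\omega_i$ are coordinates on $H$, and a geometric progression is determined by two consecutive terms:
\begin{equation*}
\gamma_n^{\omega_i}=A_i^{\,m_i+1-n}A_{-i}^{\,n-m_i}.
\end{equation*}
So \eqref{cluster} is an isomorphism of tori. Raise the last equation to the power $C_{i,j}$ and multiply over $i$. For $n=m_j+1$ and $n=m_j$, comparison with \eqref{entries} gives
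\begin{equation*}
X_j=\gamma_{m_j+1}^{\alpha_j},\qquad X_{-j}=\gamma_{m_j}^{-\alpha_j}\qquad(j\in[1,r]).
\end{equation*}
This turns \eqref{chart} into \eqref{chart2}. Together with \eqref{free} and $(\omega_i,\alpha_j)=d_i\delta_{i,j}$, it also gives \eqref{compatible}. The chart is dominant because $x\mapsto(x^{-\alpha_i})_i$ maps $H$ onto $(\mathbb{C}^{\times})^r$. Finally, by \eqref{free}, the functions \eqref{chart2} on $\mathcal{P}$ have exactly the brackets listed in Lemma \ref{bracket}.
\end{proof}

\begin{remark}
We have $c_j=X_j^{-1}$ and $t^{\alpha_j}=X_jX_{-j}$. So if all $b_i$ equal $1$, the image of \eqref{product} in the adjoint group is $\prod_i\big(F_i(1)X_{-i}^{\omega_i^{\vee}}\big)\prod_j\big(E_j(1)X_j^{\omega_j^{\vee}}\big)$, where the $\omega_i^{\vee}$ are the fundamental coweights and the products are ordered by $u$ and $v$. Also, \eqref{compatible} gives $\lb{X_i}{X_j}=d_iB_{i,j}$. Thus we have recovered the $\mathcal{X}$-coordinates and exchange matrices that are obtained by amalgamation in \cite{FM14,Wil15,Lin24}.
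\end{remark}

\section{B\"{a}cklund-Darboux transformations as shears}\label{Section4}

\subsection{The elementary transformations}

Let $(u,v)$, $p$, $q$ and $m$ be as in Section \ref{Section3}. There are two kinds of \emph{step} at a vertex $k$. Each produces a new pair $(u',v')$ with height functions $(p',q')$, and replaces the element $g$ in \eqref{product} by a conjugate $g'$.
\begin{enumerate}
\item[(I)] Let $k$ be a source of $u$, that is, a local minimum of $p$. Raise $p_k$ by $1$, so that $(u',v')=(s_kus_k,v)$. Write $g=F_k(b_k)g_0$ and put $g'=g_0F_k(b_k)$.
\item[(II)] Let $k$ be a sink of $v$, that is, a local maximum of $q$. Lower $q_k$ by $1$, so that $(u',v')=(u,s_kvs_k)$. Write $g=g_0E_k(a_k)$ and put $g'=E_k(a_k)g_0$.
\end{enumerate}
In both cases $m'=p'-q'$ is obtained from $m$ by raising $m_k$ by $1$, and \eqref{slope} gives
\begin{equation}\label{minimum}
m_j-m_k\in\{0,1\}\qquad(j\sim k).
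\end{equation}

\begin{lemma}\label{step}
For either kind of step, $g\mapsto g'$ induces a birational map $\rho_k:G^{u,v}/H\dashrightarrow G^{u',v'}/H$. With $z=1+c_k$, it is given by
\begin{equation}\label{rho}
t'=tz^{\alpha_k^{\vee}},\qquad c_k'=c_kt^{-\alpha_k}z^{-2},\qquad c_j'=c_jz^{-C_{k,j}(m_j-m_k)}\quad(j\neq k).
\end{equation}
\end{lemma}

\begin{proof}
Consider a step of kind (I), and assume that $z\neq0$. Move the last factor $F_k(b_k)$ of $g'$ to the left until it meets $E_k(a_k)$, and apply \eqref{sl2}. The resulting factor $F_k(b_k/z)$ passes the other $E_j$ and then $t$, where it becomes $F_k(b_kt^{-\alpha_k}/z)$. We now have a product \eqref{product} for $(u',v')$ with an extra factor $z^{\alpha_k^{\vee}}$ just before $E_k(a_k/z)$. The insertion rule gives \eqref{rho}, because $[j<_vk]=m_j-m_k$ for $j\sim k$ by \eqref{slope}.

Transposition turns \eqref{product} into a product for $(v^{-1},u^{-1})$, a pair with height functions $(-q,-p)$. It preserves $t$, $c$ and $m$, and exchanges the two kinds of step. So \eqref{rho} holds for kind (II) as well. To invert \eqref{rho}, note that $c_k=c_k'(t')^{\alpha_k}$. This recovers $z$, and then $t$ and the other $c_j$.
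\end{proof}

The maps $\rho_k^{\pm1}$ are the elementary generalized B\"{a}cklund-Darboux transformations of \cite[Section 4.1]{Lin24}. Let $\tau_k$ denote the mutation at $k$ followed by the exchange of the labels $k$ and $-k$. Equivalently, one exchanges the labels first and then mutates at $-k$, as in \cite{Lin24}. We will compare both $\rho_k$ and $\tau_k$ with the \emph{shear} $S:\mathcal{P}\dashrightarrow\mathcal{P}$, $\gamma\mapsto\gamma'$, defined by
\begin{equation}\label{shear}
\gamma_n'=\gamma_n\,z^{(n-\ell)\alpha_k^{\vee}},\qquad\text{where }\ell=m_k+1\text{ and }z=1+\gamma_{\ell}^{-\alpha_k}.
\end{equation}
In words, $S$ fixes the term $\gamma_{\ell}$ and multiplies the ratio by $z^{\alpha_k^{\vee}}$.

\begin{proposition}\label{key}
Identify the source and target of $S$ with $\mathcal{A}_{\Sigma_{u,v}}$ and $\mathcal{A}_{\Sigma_{u',v'}}$ by \eqref{cluster}, using $m$ and $m'$ respectively. Then:
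\begin{enumerate}
\item $\Phi_{u',v'}\circ S=\rho_k\circ\Phi_{u,v}$.
\item $\Sigma_{u',v'}=\tau_k(\Sigma_{u,v})$, and $S$ is the cluster transformation $\tau_k$.
\item $S$ and $\rho_k$ are Poisson.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{model}, the function $z$ in \eqref{shear} equals $1+c_k=1+X_k^{-1}$.

(1) The ratio of $\gamma'$ is $tz^{\alpha_k^{\vee}}$, and
\begin{equation*}
(\gamma_{m_k+2}')^{-\alpha_k}=c_kt^{-\alpha_k}z^{-2},\qquad(\gamma_{m_j+1}')^{-\alpha_j}=c_jz^{-C_{k,j}(m_j-m_k)}\quad(j\neq k).
\end{equation*}
By \eqref{chart2} these are the coordinates of $\Phi_{u',v'}(\gamma')$, and they agree with \eqref{rho}.

(2) By \eqref{entries} and \eqref{minimum}, the only positive entry in column $k$ of $B$ is $B_{-k,k}=2$. Hence the only negative entry in row $k$ is $B_{k,-k}=-2$. The mutation at $k$ therefore adds twice row $k$ to row $-k$, adds twice column $k$ to column $-k$, and then negates row and column $k$. In \eqref{matrix}, this amounts to the substitution
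\begin{equation*}
w_{-k}\mapsto w_{-k}+2w_k=(1,m_k+2)=w_k',\qquad w_k\mapsto-w_k=w_{-k}'.
\end{equation*}
So $\tau_k(\Sigma_{u,v})=\Sigma_{u',v'}$. By \eqref{exchange}, the mutated variable is $zA_{-k}^2/A_k$. On the other hand, \eqref{cluster} and \eqref{shear} give
\begin{equation*}
A_k'=\gamma_{\ell}^{\omega_k}=A_{-k},\qquad A_{-k}'=z\gamma_{\ell+1}^{\omega_k}=zA_{-k}^2/A_k,\qquad A_{\pm j}'=A_{\pm j}\quad(j\neq k).
\end{equation*}
Thus $S=\tau_k$.

(3) Use $y=\gamma_{\ell}$ and $t$ as coordinates on $\mathcal{P}$, so that $S(y,t)=(y,t')$ with $t'=tz^{\alpha_k^{\vee}}$. Functions of $y$ commute with each other by \eqref{free}, and $z$ is one of them. So $S$ preserves every bracket in which one argument is a function of $y$. Again by \eqref{free}, we have $\lb{t^{\lambda}}{z}=\langle\lambda,\alpha_k^{\vee}\rangle f$ with $f=d_k(1-z)/z$. Therefore
\begin{equation*}
\lb{(t')^{\lambda}}{(t')^{\nu}}=\langle\nu,\alpha_k^{\vee}\rangle\langle\lambda,\alpha_k^{\vee}\rangle f-\langle\lambda,\alpha_k^{\vee}\rangle\langle\nu,\alpha_k^{\vee}\rangle f=0,
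\end{equation*}
and $S$ is Poisson. By (1) and Proposition \ref{model}, $\rho_k\circ\Phi_{u,v}$ is Poisson. Since pullback by $\Phi_{u,v}$ is injective on rational functions and preserves brackets, $\rho_k$ is Poisson too.
\end{proof}

\subsection{The equivalence of the Coxeter-Toda systems}

A \emph{generalized B\"{a}cklund-Darboux transformation} is a composition $\rho$ of maps $\rho_k^{\pm1}$ along a sequence of steps and reversed steps. We denote the corresponding composition of the $\tau_k^{\pm1}$ by $\tau$. We can now prove Lin's theorem.

\begin{theorem}\label{main}
For any two pairs $(u,v)$ and $(u',v')$ of Coxeter elements, there exists a generalized B\"{a}cklund-Darboux transformation $\rho:G^{u,v}/H\dashrightarrow G^{u',v'}/H$. Every such $\rho$ has the following properties.
\begin{enumerate}
\item It is birational and Poisson.
\item It is induced by cluster mutations: $\tau(\Sigma_{u,v})=\Sigma_{u',v'}$, and the dominant Poisson maps $\Phi_{u,v}$ and $\Phi_{u',v'}$ satisfy $\Phi_{u',v'}\circ\tau=\rho\circ\Phi_{u,v}$.
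\item For every finite-dimensional representation $V$ of $G$, we have $H_V^{u',v'}\circ\rho=H_V^{u,v}$.
\item It carries the Hamiltonian flow of $H_V^{u,v}$ to that of $H_V^{u',v'}$. That is, along the flow of $H_V^{u,v}$, the time derivative of $f\circ\rho$ is $\{f,H_V^{u',v'}\}\circ\rho$ for every rational function $f$ on $G^{u',v'}/H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose height functions $(p,q)$ and $(p',q')$ for the two pairs. After adding integers to $p'$ and $q'$, we may assume that $p\leq p'$ and $q\geq q'$ at every vertex. If $p\neq p'$, choose $k$ with $p_k$ minimal among the vertices where $p_k<p_k'$. A neighbor $j$ with $p_j<p_k$ would satisfy $p_j=p_k-\frac12<p_k'-\frac12\leq p_j'$, contrary to this choice. So $k$ is a local minimum of $p$, and a step of kind (I) raises $p_k$ by $1$. The inequality $p\leq p'$ persists, as $p'-p$ takes integer values. Repeating this, we reach $p'$. The same argument applied to $-q\leq-q'$ takes $q$ to $q'$ by steps of kind (II). Hence $\rho$ exists.

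Properties (1)--(3) pass to compositions and inverses, so it suffices to check them for $\rho_k$. Then (1) and (2) are Lemma \ref{step} and Propositions \ref{model} and \ref{key}, while (3) holds because $g'$ is conjugate to $g$. Finally, (1) and (3) give
\begin{equation*}
\{f\circ\rho,H_V^{u,v}\}=\{f\circ\rho,H_V^{u',v'}\circ\rho\}=\{f,H_V^{u',v'}\}\circ\rho,
\end{equation*}
which is (4).
\end{proof}

\begin{remark}
The theorem also holds for $G/Z$, where $Z$ is any central subgroup. The phase space of $G/Z$ has coordinates $(tZ,c)$, and the projection from $G^{u,v}/H$ onto it is dominant and Poisson. The roots are trivial on $Z$, so \eqref{rho} commutes with multiplying $t$ by an element of $Z$. Thus $\rho_k$ and its inverse descend to Poisson maps, which are still given by conjugation. The charts are the maps $\Phi_{u,v}$ followed by the projection.
\end{remark}

\subsection{The factorization mapping}

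Write \eqref{product} as $g=g_-tg_+$, where $g_-$ is the product of the $F_i$ and $g_+$ is the product of the $E_j$. The factorization mapping of $G^{u,v}/H$ is induced by $g\mapsto tg_+g_-$. Its cluster description \cite[Theorem 4.5]{Lin24} needs no further computation.

\begin{corollary}
If $u=s_{i_1}\cdots s_{i_r}$, then the factorization mapping equals $\rho_{i_r}\circ\cdots\circ\rho_{i_1}$, where all steps are of kind (I). In particular, it is induced by $\tau_{i_r}\circ\cdots\circ\tau_{i_1}$.
\end{corollary}

\begin{proof}
In the proof of Lemma \ref{step}, a step of kind (I) at $k$ leaves the factors $F_j(b_j)$ with $j\neq k$ unchanged. The $r$ steps therefore move $F_{i_1}(b_{i_1}),\ldots,F_{i_r}(b_{i_r})$ in turn from the left end of the product to the right end. They return to the pair $(u,v)$ and send $g$ to $g_-^{-1}gg_-=tg_+g_-$.
\end{proof}

\section{Conclusion}

All Coxeter-Toda systems on $G$ are parameterized by the same Poisson torus $\mathcal{P}$, and the pair $(u,v)$ only selects which terms of a progression supply the cluster variables. The proof of their equivalence uses two computations in the group, namely the $SL_2$ identity \eqref{sl2} and the insertion rule \eqref{insertion}. The statements about mutations and Poisson maps then follow from the shear \eqref{shear}.

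The bracket \eqref{free} quantizes to a quantum torus, on which shears become conjugations by quantum dilogarithms \cite{FG09}. It would be interesting to know whether the quantum Toda systems of \cite{GT18} can be compared in all types by an equally short argument.

\begin{thebibliography}{HKKR00}

\bibitem[ACC+11]{ACC11}
M.~Alim, S.~Cecotti, C.~C\'{o}rdova, S.~Espahbodi, A.~Rastogi and C.~Vafa, \emph{$\mathcal{N}=2$ quantum field theories and their BPS quivers}, arXiv:1112.3984.

\bibitem[DF11]{DF11}
P.~Di Francesco, \emph{Quantum $A_r$ $Q$-system solutions as $q$-multinomial series}, arXiv:1104.0339.

\bibitem[DFK10]{DFK10}
P.~Di Francesco and R.~Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. \textbf{293} (2010), 727--802.

\bibitem[FG06]{FG06}
V.~V. Fock and A.~B. Goncharov, \emph{Cluster $\mathcal{X}$-varieties, amalgamation, and Poisson-Lie groups}, in: Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"{a}user, 2006, 27--68.

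\bibitem[FG09]{FG09}
V.~V. Fock and A.~B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'{E}c. Norm. Sup\'{e}r. \textbf{42} (2009), 865--930.

\bibitem[FM14]{FM14}
V.~V. Fock and A.~Marshakov, \emph{Loop groups, clusters, dimers and integrable systems}, arXiv:1401.1606.

\bibitem[FZ99]{FZ99}
S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem[GNR16]{GNR16}
M.~Gekhtman, T.~Nakanishi and D.~Rupel, \emph{Hamiltonian and Lagrangian formalisms of mutations in cluster algebras and application to dilogarithm identities}, arXiv:1611.02813.

\bibitem[GSV11]{GSV11}
M.~Gekhtman, M.~Shapiro and A.~Vainshtein, \emph{Generalized B\"{a}cklund-Darboux transformations for Coxeter-Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011), 245--310.

\bibitem[GT18]{GT18}
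R.~Gonin and A.~Tsymbaliuk, \emph{On Sevostyanov's construction of quantum difference Toda lattices}, arXiv:1804.01063.

\bibitem[HKKR00]{HKKR00}
T.~Hoffmann, J.~Kellendonk, N.~Kutz and N.~Reshetikhin, \emph{Factorization dynamics and Coxeter-Toda lattices}, Comm. Math. Phys. \textbf{212} (2000), 297--321.

\bibitem[HL15]{HL15}
D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem[KZ02]{KZ02}
M.~Kogan and A.~Zelevinsky, \emph{On symplectic leaves and integrable systems in standard complex semisimple Poisson-Lie groups}, Int. Math. Res. Not. (2002), no.~32, 1685--1702.

\bibitem[Lin24]{Lin24}
M.~S. Lin, \emph{Generalized B\"{a}cklund-Darboux transformations for Coxeter-Toda systems on simple Lie groups}, arXiv:2410.17568.

\bibitem[SS18]{SS18}
G.~Schrader and A.~Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.

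\bibitem[Wil15]{Wil15}
H.~Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, Int. Math. Res. Not. (2015); arXiv:1310.6624.

\end{thebibliography}

\end{document}
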